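\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\menge}[2]{\{#1\mid #2\}}
\newcommand{\RR}{\mathbb R}
\newcommand{\To}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\newcommand{\zeroun}{\left]0,1\right[}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{\textsc{An Answer to a Question of Orihuela and Ruiz Gal\'an on
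Surjective Monotone Operators, and a Minty Theorem in Every Banach Space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
By James' theorem, the duality mapping of a Banach space is surjective only
if the space is reflexive. The same is known for every subdifferential whose
domain has an interior point. Orihuela and Ruiz Gal\'an asked whether it is
true for all monotone operators with such a domain.

We show that the answer is negative in every nonreflexive space. In fact,
every Banach space carries an everywhere defined, surjective, maximal
monotone operator that satisfies the defining relations of the duality
mapping up to a factor as close to $1$ as we please. With these operators,
the Minty--Rockafellar surjectivity theorem holds exactly, and it
characterizes the operators of type~(D). We also prove that a Banach space
admits a monotone homeomorphism onto its dual if and only if it is an Asplund
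space. The proofs use the sum of a monotone linear operator and a normal cone
operator on a well-ordered set, Fenchel duality, and the Fitzpatrick function.
\end{abstract}

\section{Introduction}

In what follows, $X$ is a real Banach space with closed unit ball $B_X$, dual
$X^*$ and bidual $X^{**}\supseteq X$. All norms are written $\|\cdot\|$, and
$\scal{\cdot}{\cdot}$ is the pairing of $X^{**}$ with $X^*$. An operator
$A\colon X\To X^*$ has graph $\gra A$, domain $\dom A$ and range $\ran A$. It
is \emph{monotone} if $\scal{a-b}{a^*-b^*}\geq0$ whenever $(a,a^*)$ and
$(b,b^*)$ lie in $\gra A$, and \emph{maximal monotone} if, in addition, its
graph lies in no larger monotone graph. A maximal monotone operator $A$ is of
\emph{type (D)} if
\begin{equation}\label{e:NI}
\big(\forall (z^{**},z^*)\in X^{**}\times X^*\big)\quad
\inf_{(a,a^*)\in\gra A}\scal{a-z^{**}}{a^*-z^*}\leq0.
\end{equation}
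Condition \eqref{e:NI} is Simons' type (NI), which by \cite{MS10} is
equivalent to Gossez's notion of type (D). We use only \eqref{e:NI}. It holds
for every maximal monotone operator when $X$ is reflexive. (Our remaining
notation is that of \cite{Phelps,Si2}: $f^*$ and $\partial f$ are the
conjugate and the subdifferential of $f$; $\iota_C$ is the indicator function
of a closed convex set $C$ and $N_C=\partial\iota_C$ is its normal cone
operator; $d(\cdot,C)$ is the distance to $C$; $Y^\perp$ is the annihilator
of a subspace $Y$; and $t^+=\max\{t,0\}$. Continuity refers to the norm
topologies unless we say otherwise.)

Let $J=\partial(\frac12\|\cdot\|^2)$ be the duality mapping. If $X$ is
reflexive and $A$ is maximal monotone, then
\begin{equation}\label{e:minty}
(\forall\lambda>0)\quad\ran(A+\lambda J)=X^*.
\end{equation}
This theorem of Minty \cite{Minty} and Rockafellar \cite{Rock70} is the
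source of resolvents, of Yosida approximations and of the parametrization of
$\gra A$. In a nonreflexive space, \eqref{e:minty} fails already for $A=0$,
by James' theorem \cite{James}. Changing the convex function does not help:
if $f$ is proper, lower semicontinuous and convex, $\inte\dom f\neq\varnothing$
and $\ran\partial f=X^*$, then $X$ is reflexive; see Calvert and Fitzpatrick
\cite{CF}, Orihuela and Ruiz Gal\'an \cite{ORG}, and Saint Raymond \cite{SR}.
Orihuela and Ruiz Gal\'an \cite{ORG} (see also \cite{Yao}) asked whether
monotonicity alone is responsible for this:
\begin{quote}
\emph{Suppose that $T\colon X\To X^*$ is monotone, that
$\inte\dom T\neq\varnothing$, and that $\ran T=X^*$. Must $X$ be reflexive?}
\end{quote}
To our knowledge, this question has remained open. The known substitutes for
\eqref{e:minty} in a general Banach space concern operators of type (D), and
each gives something up. One obtains only approximate solutions, or enlarges
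$J$ to an operator that is no longer monotone \cite{Go71,MS11,Si18}, or
accepts solutions in $X^{**}$ \cite{Go71,RML}. Outside type (D), even
Rockafellar's sum theorem has recently been disproved \cite{Yang,Bot}.

We prove three results.
\begin{itemize}
\item \emph{Every} Banach space carries a coercive maximal monotone operator
$T$, bounded on bounded sets, with $\dom T=X$ and $\ran T=X^*$
(Corollary~\ref{c:answer}). This answers the question.
\item With these operators in place of $J$, equation \eqref{e:minty} holds
for every $A$ of type (D), and its translated form characterizes type (D)
(Theorem~\ref{t:minty}).
\item A continuous monotone surjection $X\to X^*$ exists if and only if $X$
is an Asplund space, and it can then be taken to be a homeomorphism
(Theorem~\ref{t:asplund}). In these spaces, operators of type (D) have
continuous resolvents and a Minty parametrization (Corollary~\ref{c:param}).
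\end{itemize}

Our starting point is the treatment by Bauschke, Wang and Yao \cite{BWY} of
the sum of a monotone linear relation and a normal cone operator. They
control this sum through the quadratic form of its linear part. They then
apply Rockafellar's conjugate formula on $X\times X^*$, and show that the
resulting multiplier in $X^*\times X^{**}$ has its second component in $X$.
We use one particular sum of this kind to construct an operator that forces
the multiplier into $X$, whatever operator of type (D) it is paired with.

Several other ingredients are borrowed. The linear operator is a transfinite
summation operator, whose skew part is, up to a factor, Gossez's operator
\cite{Go72}. The formula that inverts the sum is Skorokhod's reflection
formula \cite{Sko}, and the accompanying inequality is of the kind used by
Tanaka \cite{Tan}. Proofs of surjectivity by Fitzpatrick functions go back to
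Simons and Z\u{a}linescu \cite{SZ}, and were extended to operators other than
$J$ in \cite{ML,RML}. Operators that remain maximal monotone in
$X^{**}\times X^*$, as ours do, are called \emph{ultramaximal}; they and
their ranges are studied in \cite{BS,Yao}. Distances to transfinitely sliced
dual balls appear in Lancien's work on renormings \cite{Lan}.

Section~\ref{s:aux} contains the facts we quote and two lemmas. The theorems
are proved in Section~\ref{s:main}.

\section{Auxiliary Results}\label{s:aux}

\begin{fact}[Rockafellar]\label{f:rock}
\emph{(See \cite[Theorem~3(a)]{Rock66}.)}
Let $f$ and $g$ be proper convex functions on a Banach space $E$, with $g$
finite and continuous at some point of $\dom f$. Then there is $e^*\in E^*$
such that $f^*(e^*)+g^*(-e^*)=-\inf_E(f+g)$.
\end{fact}

\begin{fact}[Fitzpatrick]\label{f:fitz}
\emph{(See \cite[Corollary~3.9]{Fitz}.)}
If $A\colon X\To X^*$ is maximal monotone, then the convex function
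\[
F_A(x,x^*)=\sup_{(a,a^*)\in\gra A}
\big(\scal{x}{a^*}+\scal{a}{x^*}-\scal{a}{a^*}\big)
\]
majorizes $\scal{x}{x^*}$ on $X\times X^*$ and agrees with it exactly on
$\gra A$.
\end{fact}

\begin{fact}[Gossez; Marques Alves and Svaiter; Voisei and Z\u{a}linescu]
\label{f:D}
\emph{(See \cite{Go71} for (i), and \cite{MS11,VZ,Si18} for (ii).)}
\begin{enumerate}
\item The subdifferential of a proper lower semicontinuous convex function on
$X$ is maximal monotone of type (D).
\item If $A$ and $B$ are maximal monotone of type (D) and
$\dom A\cap\inte\dom B\neq\varnothing$, then $A+B$ is maximal monotone of
type (D).
\end{enumerate}
\end{fact}

Recall that $X$ is an \emph{Asplund space} if every continuous convex
function on an open convex subset of $X$ is Fr\'echet differentiable on a
dense $G_\delta$ subset of it.

\begin{fact}[Namioka and Phelps; Stegall]\label{f:asp}
\emph{(See \cite[Theorems~2.34 and~5.12]{Phelps}.)}
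The following are equivalent.
\begin{enumerate}
\item $X$ is an Asplund space.
\item Every separable closed subspace of $X$ has a separable dual.
\item Every nonempty weak* compact convex subset of $X^*$ is the weak* closed
convex hull of its weak* strongly exposed points.
\end{enumerate}
\end{fact}

The first lemma is Minty's classical argument.

\begin{lemma}\label{l:trick}
Let $M\colon X^*\to X$ be continuous, and let
$(z^{**},z^*)\in X^{**}\times X^*$ satisfy
$\scal{Mu^*-z^{**}}{u^*-z^*}\geq0$ for all $u^*\in X^*$. Then
$z^{**}=Mz^*$; in particular, $z^{**}\in X$.
\end{lemma}

\begin{proof}
Take $u^*=z^*+tv^*$, divide by $t>0$ and let $t\downarrow0$. This gives
$\scal{Mz^*-z^{**}}{v^*}\geq0$ for every $v^*\in X^*$.
\end{proof}

The same argument shows that a continuous monotone map $X\to X^*$ is maximal
monotone.

Now let $I$ be a nonempty well-ordered set. Define the linear operator
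\[
V\colon\ell^1(I)\to\ell^\infty(I),\qquad (V\mu)_i=\sum_{j\leq i}\mu_j.
\]
It is monotone, since rearranging an absolutely convergent double sum gives
\begin{equation}\label{e:quad}
\scal{\mu}{V\mu}=\tfrac12\Big(\sum_i\mu_i\Big)^2+\tfrac12\sum_i\mu_i^2.
\end{equation}
The next lemma solves the inclusion $b\in V\mu+N_P(\mu)$, where $P$ is the
positive cone of $\ell^1(I)$. A supremum over the empty set is understood to
be $0$.

\begin{lemma}\label{l:R}
For $b\in\ell^\infty(I)$ and $i\in I$, set
$(Rb)_i=\big(b_i-\sup_{j<i}b_j^+\big)^+$. Then the following hold.
\begin{enumerate}
\item $\sum_{i\in S}(Rb)_i=\sup_{i\in S}b_i^+$ for every initial segment $S$
of $I$, including $S=I$. In particular, $Rb\in P$ and $\|Rb\|=\sup_i b_i^+$.
\item For all $b,c\in\ell^\infty(I)$,
\[
\scal{Rb-Rc}{b-c}\geq\tfrac12\big(\|Rb\|-\|Rc\|\big)^2
+\tfrac12\sum_i(Rb-Rc)_i^2.
\]
\item If $\scal{Rb^k-Rb}{b^k-b}\to0$ as $k\to\infty$, then $Rb^k\to Rb$ in
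$\ell^1(I)$.
\item $R\colon\ell^\infty(I)\to\ell^1(I)$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=Rb$.

(i): We show by transfinite induction that
$\sum_{j\leq i}\mu_j=\sup_{j\leq i}b_j^+$. Suppose that this holds at all
indices below $i$. The $\mu_j$ are nonnegative, and every nonempty finite set
of indices has a largest element. Hence
$\sum_{j<i}\mu_j=\sup_{j<i}b_j^+$. Adding $\mu_i$ gives the assertion at $i$.
Taking the supremum over $i\in S$ proves (i).

(ii): By (i), $V\mu-b\geq0$, and $(V\mu-b)_i=0$ whenever $\mu_i>0$. Thus
$\scal{\mu}{V\mu-b}=0$. The same holds for $\nu=Rc$ and $c$. Consequently,
\[
\scal{\mu-\nu}{b-c}
=\scal{\mu-\nu}{V(\mu-\nu)}+\scal{\nu}{V\mu-b}+\scal{\mu}{V\nu-c}.
\]
The last two terms are nonnegative, and \eqref{e:quad} applies to the first.

(iii): Put $\mu^k=Rb^k$. By (ii), $\|\mu^k\|\to\|\mu\|$ and
$\mu^k_i\to\mu_i$ for every $i$. Since $0\leq(\mu_i-\mu_i^k)^+\leq\mu_i$,
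dominated convergence yields
\[
\|\mu^k-\mu\|=\|\mu^k\|-\|\mu\|+2\sum_i(\mu_i-\mu^k_i)^+\to0.
\]

(iv): If $b^k\to b$, then $(Rb^k)$ is bounded by (i), so (iii) applies.
\end{proof}

\section{Main Results}\label{s:main}

\begin{definition}\label{d:norming}
Let $\eps\in\zeroun$. A map $M\colon X^*\to X$ is \emph{$\eps$-norming} if it
is continuous and, for all $x^*,y^*\in X^*$,
\begin{equation}\label{e:def}
\|Mx^*\|\leq\|x^*\|\quad\text{and}\quad
\scal{Mx^*-My^*}{x^*-y^*}\geq(1-\eps)\big(\|x^*\|-\|y^*\|\big)^2.
\end{equation}
\end{definition}

Such a map is monotone and vanishes at $0$. Taking $y^*=0$ gives
\begin{equation}\label{e:coer}
\scal{Mx^*}{x^*}\geq(1-\eps)\|x^*\|^2
\quad\text{and}\quad\|Mx^*\|\geq(1-\eps)\|x^*\|.
\end{equation}
By Lemma~\ref{l:trick}, the operator $M^{-1}\colon X\To X^*$ is maximal
monotone, and even ultramaximal.

\begin{theorem}\label{t:exist}
For every Banach space $X$ and every $\eps\in\zeroun$, there is a positively
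homogeneous $\eps$-norming map $M\colon X^*\to X$.
\end{theorem}

\begin{proof}
Write $B_X=\menge{x_i}{i\in I}$, where $I$ is well-ordered. For $x^*\in X^*$,
define $b(x^*)\in\ell^\infty(I)$ and $Mx^*\in X$ by
\begin{equation}\label{e:M}
b(x^*)_i=\scal{x_i}{x^*}-(1-\eps)\|x^*\|,\qquad
Mx^*=\frac1\eps\sum_{i\in I}\big(Rb(x^*)\big)_i\,x_i.
\end{equation}
By Lemma~\ref{l:R}(i),
\begin{equation}\label{e:mass}
\sum_i\big(Rb(x^*)\big)_i=\sup_i b(x^*)_i^+=\eps\|x^*\|.
\end{equation}
Hence the series in \eqref{e:M} converges absolutely in $X$, and
$\|Mx^*\|\leq\|x^*\|$. The maps $b$ and $R$ are continuous and positively
homogeneous, and $\mu\mapsto\sum_i\mu_ix_i$ is a bounded linear map from
$\ell^1(I)$ to $X$. So $M$ is continuous and positively homogeneous.

Let $x^*,y^*\in X^*$, and put $\delta=Rb(x^*)-Rb(y^*)$ and
$r=\|x^*\|-\|y^*\|$. Then $\sum_i\delta_i=\eps r$ by \eqref{e:mass}, while
\[
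\scal{x_i}{x^*-y^*}=b(x^*)_i-b(y^*)_i+(1-\eps)r.
\]
Using Lemma~\ref{l:R}(ii), we conclude that
\[
\scal{Mx^*-My^*}{x^*-y^*}
=\tfrac1\eps\scal{\delta}{b(x^*)-b(y^*)}+(1-\eps)r^2
\geq(1-\eps)r^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{t:minty}
Let $A\colon X\To X^*$ be monotone. Then the following are equivalent.
\begin{enumerate}
\item $A$ is maximal monotone of type (D).
\item For every $\eps\in\zeroun$, every $\eps$-norming map $M$ and every
$\lambda>0$, the operator $T=M^{-1}$ satisfies
\begin{equation}\label{e:onto}
(\forall z\in X)\quad\ran\big(A+\lambda T(\,\cdot-z)\big)=X^*.
\end{equation}
\item For every $\eps\in\zeroun$, there is an $\eps$-norming map $M$ such that
\eqref{e:onto} holds with $T=M^{-1}$ and $\lambda=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Observe that \eqref{e:onto} can be written as
\begin{equation}\label{e:goal}
\big(\forall(z,z^*)\in X\times X^*\big)(\exists\,y^*\in X^*)\quad
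(z+My^*,\,z^*-\lambda y^*)\in\gra A.
\end{equation}

``(i)$\Rightarrow$(ii)'': The operator with graph
$\menge{(a-z,(a^*-z^*)/\lambda)}{(a,a^*)\in\gra A}$ is again maximal monotone
of type (D). So it is enough to prove \eqref{e:goal} for $(z,z^*)=(0,0)$ and
$\lambda=1$. Define $g(x,x^*)=F_T(x,-x^*)$ on $X\times X^*$. By
Fact~\ref{f:fitz}, \eqref{e:def} and \eqref{e:coer},
\[
-\scal{x}{x^*}\leq g(x,x^*)
\leq\sup_{t\geq0}\big(t\|x\|+t\|x^*\|-(1-\eps)t^2\big)
=\frac{(\|x\|+\|x^*\|)^2}{4(1-\eps)}.
\]
Thus the convex function $g$ is finite and continuous, and $F_A+g\geq0$.
Fact~\ref{f:rock} provides $(y^*,y^{**})\in X^*\times X^{**}$ with
\begin{equation}\label{e:dual}
F_A^*(-y^*,y^{**})+g^*(y^*,-y^{**})\leq0.
\end{equation}
Let $(a,a^*)\in\gra A$ and $u^*\in X^*$. By Fact~\ref{f:fitz}, we have
$F_A(a,a^*)=\scal{a}{a^*}$ and $g(Mu^*,-u^*)=\scal{Mu^*}{u^*}$. Hence
\begin{align*}
F_A^*(-y^*,y^{**})&\geq-\scal{a}{y^*}+\scal{y^{**}}{a^*}-\scal{a}{a^*},\\
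g^*(y^*,-y^{**})&\geq\scal{Mu^*}{y^*}+\scal{y^{**}}{u^*}-\scal{Mu^*}{u^*}.
\end{align*}
Inserting these bounds in \eqref{e:dual} and regrouping, we get
\begin{equation}\label{e:key}
\scal{a-y^{**}}{a^*+y^*}+\scal{Mu^*-y^{**}}{u^*-y^*}\geq0.
\end{equation}
By \eqref{e:NI}, the infimum of the first term over $\gra A$ is at most $0$.
So the second term is nonnegative for every $u^*$, and Lemma~\ref{l:trick}
gives
\[
y^{**}=My^*\in X.
\]
Now take $u^*=y^*$ in \eqref{e:key}. Then $\scal{a-My^*}{a^*+y^*}\geq0$ for
all $(a,a^*)\in\gra A$. By maximality, $(My^*,-y^*)\in\gra A$.

``(ii)$\Rightarrow$(iii)'': This follows from Theorem~\ref{t:exist}.

``(iii)$\Rightarrow$(i)'': Fix $\eps\in\zeroun$ and $M$ as in (iii). Suppose
that $\gra A\cup\{(z,z^*)\}$ is monotone, and take $y^*$ as in
\eqref{e:goal}. Then $\scal{My^*}{-y^*}\geq0$. By \eqref{e:coer}, $y^*=0$,
and so $(z,z^*)\in\gra A$. Thus $A$ is maximal monotone.

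Next, let $(z^{**},z^*)\in X^{**}\times X^*$ and put $r=\|z^{**}\|$. Choose
$u^*\in X^*$ with $\|u^*\|\leq r$ and $\scal{z^{**}}{u^*}\geq(1-\eps)r^2$.
Applying \eqref{e:goal} to $(0,z^*+u^*)$, we find $y^*$ such that
$(a,a^*)=(My^*,z^*+u^*-y^*)\in\gra A$. Then
\begin{align*}
\scal{a-z^{**}}{a^*-z^*}&=\scal{My^*-z^{**}}{u^*-y^*}\\
&\leq2r\|y^*\|-(1-\eps)\|y^*\|^2-(1-\eps)r^2\\
&\leq\Big(\frac1{1-\eps}-(1-\eps)\Big)r^2.
\end{align*}
Letting $\eps\downarrow0$ proves \eqref{e:NI}.
\end{proof}

\begin{corollary}\label{c:answer}
Let $X$ be any Banach space, let $\eps\in\zeroun$, let $M$ be an
$\eps$-norming map (one exists by Theorem~\ref{t:exist}), and put $T=M^{-1}$.
Then $T$ is maximal monotone, $\dom T=X$, $\ran T=X^*$, and every
$(x,x^*)\in\gra T$ satisfies
\[
(1-\eps)\|x^*\|\leq\|x\|\leq\|x^*\|
\quad\text{and}\quad\scal{x}{x^*}\geq(1-\eps)\|x^*\|^2.
\]
Moreover, $\ran(\partial f+T)=X^*$ for every proper lower semicontinuous
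convex function $f$ on $X$.
\end{corollary}

\begin{proof}
Maximality and the estimates were noted after Definition~\ref{d:norming}, and
$\ran T=\dom M=X^*$. The last assertion follows from Fact~\ref{f:D}(i) and
Theorem~\ref{t:minty}. For $f=\iota_{\{x\}}$, it shows that
$Tx\neq\varnothing$.
\end{proof}

We now determine when a monotone surjection can be continuous.

\begin{theorem}\label{t:asplund}
The following are equivalent.
\begin{enumerate}
\item $X$ is an Asplund space.
\item For every $\eps\in\zeroun$, there is an $\eps$-norming map $M$ such
that, for every $x^*\in X^*$ and every sequence $(x_k^*)$ in $X^*$,
\begin{equation}\label{e:S}
\scal{Mx_k^*-Mx^*}{x_k^*-x^*}\to0\quad\Rightarrow\quad\|x_k^*-x^*\|\to0.
\end{equation}
\item There is a monotone homeomorphism of $X$ onto $X^*$.
\item There is a continuous monotone map of $X$ onto $X^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
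``(i)$\Rightarrow$(ii)'': Fix an integer $n\geq1$. We define a decreasing
transfinite family of weak* compact convex sets $K_\alpha\ni0$, starting from
$K_0=nB_{X^*}$ and taking intersections at limit ordinals. If
$K_\alpha\neq\{0\}$, then by Fact~\ref{f:asp} it has a weak* strongly exposed
point $e^*\neq0$. So there is a weak* open halfspace $H\ni e^*$ with
$\diam(K_\alpha\cap H)<\min\{1/n,\|e^*\|\}$, and we set
$K_{\alpha+1}=K_\alpha\smallsetminus H$. This set contains $0$ and is
strictly smaller than $K_\alpha$. The process therefore stops at an ordinal
$\kappa$, and
\begin{equation}\label{e:slices}
K_\kappa=\{0\},\qquad
(\forall\alpha<\kappa)\quad\diam(K_\alpha\smallsetminus K_{\alpha+1})<1/n.
\end{equation}

Well-order $B_X$, and order $I=\menge{\alpha}{\alpha\leq\kappa}\times B_X$
lexicographically, comparing the ordinals first. For $x^*\in X^*$, set
\[
b(x^*)_{(\alpha,x)}=\scal{x}{x^*}-\sup\scal{x}{K_\alpha},\qquad
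M_nx^*=\sum_{(\alpha,x)\in I}\big(Rb(x^*)\big)_{(\alpha,x)}\,x.
\]
The entries of $b(x^*)$ are bounded in modulus by $\|x^*\|+n$, and
$b\colon X^*\to\ell^\infty(I)$ is Lipschitz. Weak* separation of $x^*$ from
the weak* compact convex sets $K_\alpha+rB_{X^*}$, for
$0\leq r<d(x^*,K_\alpha)$, shows that
$\sup_{x\in B_X}b(x^*)_{(\alpha,x)}=d(x^*,K_\alpha)$. These distances
increase with $\alpha$, so Lemma~\ref{l:R}(i) gives
\begin{equation}\label{e:dist}
(\forall\alpha\leq\kappa)\quad
\sum_{\beta\leq\alpha}\,\sum_{x\in B_X}\big(Rb(x^*)\big)_{(\beta,x)}
=d(x^*,K_\alpha).
\end{equation}
With $\alpha=\kappa$, we obtain $\|M_nx^*\|\leq\|x^*\|$. Furthermore,
\begin{equation}\label{e:Mn}
\scal{M_nx^*-M_ny^*}{x^*-y^*}=\scal{Rb(x^*)-Rb(y^*)}{b(x^*)-b(y^*)}.
\end{equation}
By Lemma~\ref{l:R}, $M_n$ is monotone and continuous. We claim that, if
$\|x^*\|\leq n$, then
\begin{equation}\label{e:claim}
\scal{M_nx_k^*-M_nx^*}{x_k^*-x^*}\to0\quad\Rightarrow\quad
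\limsup_k\|x_k^*-x^*\|\leq1/n.
\end{equation}
Assume the left side. By \eqref{e:Mn}, Lemma~\ref{l:R}(iii) and
\eqref{e:dist}, we have $d(x_k^*,K_\alpha)\to d(x^*,K_\alpha)$ for every
$\alpha\leq\kappa$. If $x^*=0$, take $\alpha=\kappa$. Otherwise, the first
ordinal $\beta$ with $x^*\notin K_\beta$ is a successor, so
$x^*\in K_\alpha\smallsetminus K_{\alpha+1}$ for some $\alpha<\kappa$. Choose
$z_k^*\in K_\alpha$ with $\|z_k^*-x_k^*\|\to0$. Then
$d(z_k^*,K_{\alpha+1})\to d(x^*,K_{\alpha+1})>0$. Thus
$z_k^*\in K_\alpha\smallsetminus K_{\alpha+1}$ for large $k$, and
\eqref{e:slices} proves \eqref{e:claim}.

Let $M_0$ be an $(\eps/2)$-norming map, and put
\[
M=\Big(1-\frac\eps2\Big)M_0+\frac\eps2\sum_{n\geq1}2^{-n}M_n.
\]
The series converges uniformly on bounded sets, each $M_n$ is monotone, and
$(1-\eps/2)^2\geq1-\eps$. Hence $M$ is $\eps$-norming. Since all summands are
monotone, the left side of \eqref{e:S} implies the left side of
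\eqref{e:claim} for every $n$. This proves \eqref{e:S}.

``(ii)$\Rightarrow$(iii)'': By Corollary~\ref{c:answer}, $M$ maps onto $X$.
If $Mx_k^*\to Mx^*$, then $(x_k^*)$ is bounded by \eqref{e:coer}, and so
$x_k^*\to x^*$ by \eqref{e:S}. Therefore $M$ is injective and $M^{-1}$ is
continuous.

``(iii)$\Rightarrow$(iv)'': Clear.

``(iv)$\Rightarrow$(i)'': Let $T\colon X\to X^*$ be continuous, monotone and
surjective. Then $T$ is maximal monotone. It is of type (D), because we can
take $a^*=z^*$ in \eqref{e:NI}.

Let $Y_0$ be a separable closed subspace of $X$. Given a separable closed
subspace $Y_k$, choose a countable set $D_k\subseteq B_{X^*}$ that norms
$Y_k$, and then a separable closed subspace $Y_{k+1}\supseteq Y_k$ with
$D_k\subseteq T(Y_{k+1})$. Let $Y$ be the closure of $\bigcup_kY_k$. Then $Y$
is separable and $\bigcup_kD_k$ norms $Y$, so
\begin{equation}\label{e:sep}
\text{$T(Y)$ separates the points of $Y$.}
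\end{equation}
Let $W\subseteq Y^*$ be the closed linear span of $\menge{(Ty)|_Y}{y\in Y}$.
It is separable because $T$ is continuous. We shall show that $W=Y^*$. Then
$Y_0^*$, a quotient of $Y^*$, is separable, and Fact~\ref{f:asp} applies.

We first verify that
\begin{equation}\label{e:inW}
x\in Y\ \text{ and }\ F_T(x,x^*)<+\infty\quad\Rightarrow\quad x^*|_Y\in W.
\end{equation}
By Fact~\ref{f:D}, $T+N_Y$ is maximal monotone of type (D). Let $M$ be a
$\frac12$-norming map and let $\lambda>0$. By Theorem~\ref{t:minty}, in the
form \eqref{e:goal}, there is $y^*\in X^*$ with
\[
a=x+My^*\in Y\quad\text{and}\quad x^*-\lambda y^*-Ta\in Y^\perp.
\]
Put $c=F_T(x,x^*)-\scal{x}{x^*}$. Since $a-x=My^*\in Y$, we have
\[
c\geq\scal{a-x}{x^*-Ta}=\lambda\scal{My^*}{y^*}\geq\tfrac\lambda2\|y^*\|^2.
\]
Hence $d(x^*|_Y,W)\leq\lambda\|y^*\|\leq\sqrt{2c\lambda}$. Letting
$\lambda\downarrow0$ proves \eqref{e:inW}.

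Now let $\varphi\in Y^{**}$ vanish on $W$. Define $z^{**}\in X^{**}$ and a
continuous function $\psi\colon X\to\RR$ by
\[
\scal{z^{**}}{x^*}=\varphi(x^*|_Y),\qquad\psi(a)=\scal{z^{**}}{Ta}.
\]
Then $\psi$ vanishes on $Y$. If $a_1+a_2+a_3=0$, then
$F_T\big(0,\frac13(Ta_1+Ta_2+Ta_3)\big)<+\infty$ by convexity, and
\eqref{e:inW} yields $\psi(a_1)+\psi(a_2)+\psi(a_3)=0$. Thus $\psi$ is odd
and additive. Being continuous, it is linear. Consequently,
\[
\psi\in Y^\perp\quad\text{and}\quad\scal{z^{**}}{\psi}=0.
\]
For each $s\in\RR$, choose $a_s\in X$ with $Ta_s=s\psi$, and set
$w_s=a_s+sz^{**}\in X^{**}$. Note that $\psi(a_s)=\scal{z^{**}}{s\psi}=0$.
For every $a\in X$, it follows that
\[
\scal{a-w_s}{Ta}=\scal{a-a_s}{Ta}-s\psi(a)=\scal{a-a_s}{Ta-Ta_s}\geq0.
\]
Since $T$ is surjective, we deduce that $\sup_s\scal{w_s}{x^*}<+\infty$ for
every $x^*\in X^*$. By the uniform boundedness principle, the family
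$(w_s)_{s\in\RR}$ is bounded. But $\|w_s\|\geq|s|\,d(z^{**},X)$, and so
$z^{**}\in X$. As $z^{**}$ annihilates $Y^\perp$, it belongs to $Y$. As it
annihilates $T(Y)$, it is $0$ by \eqref{e:sep}. Every element of $Y^*$
extends to $X$, so $\varphi=0$. Therefore $W=Y^*$.
\end{proof}

\begin{corollary}\label{c:param}
Let $X$ be an Asplund space, let $M$ be as in Theorem~\ref{t:asplund}(ii),
let $A$ be maximal monotone of type (D), and let $\lambda>0$. Then
\[
\Phi\colon\gra A\to X\colon(a,a^*)\mapsto a+M(\lambda a^*)
\]
is a homeomorphism. Thus the two components of $\Phi^{-1}$, the resolvent and
the Yosida approximation of $A$ relative to $M$, are everywhere defined,
single-valued and continuous. The second one is monotone.
\end{corollary}

\begin{proof}
After replacing $A$ by $\lambda A$, we may take $\lambda=1$. The map $\Phi$
is continuous. The map $y^*\mapsto-M(-y^*)$ is also $\eps$-norming, and
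\eqref{e:goal} for this map, with $z^*=0$, shows that $\Phi$ is surjective.
Suppose that $z_k=\Phi(a_k,a_k^*)$ converges to $z=\Phi(a,a^*)$. By
\eqref{e:def} and the monotonicity of $A$,
\[
(1-\eps)\big(\|a_k^*\|-\|a^*\|\big)^2
\leq\scal{Ma_k^*-Ma^*}{a_k^*-a^*}\leq\scal{z_k-z}{a_k^*-a^*}.
\]
Hence $(a_k^*)$ is bounded and the middle term tends to $0$. By \eqref{e:S},
$a_k^*\to a^*$, and then $a_k=z_k-Ma_k^*\to a$. So $\Phi$ is injective and
$\Phi^{-1}$ is continuous. The displayed inequalities hold for any two points
of $\gra A$, which proves the last assertion.
\end{proof}

On $c_0$, a variant of the construction needs no well-ordering.

\begin{example}
For $x\in c_0$, put $s_n(x)=\sup_{k\geq n}|x_k|$, and define
$T\colon c_0\to\ell^1$ by
\[
(Tx)_n=\sgn(x_n)\big(|x_n|-s_{n+1}(x)\big)^+.
\]
Then $\sum_{k\geq n}|(Tx)_k|=s_n(x)$, and so $\|Tx\|=\|x\|$. Since the
coordinates of $T$ are continuous, it follows that $T$ is continuous. We have
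$\scal{y}{Tx}\leq\sum_ns_n(y)|(Tx)_n|$, with equality when $y=x$. With
$\delta_n=|(Tx)_n|-|(Ty)_n|$, this and \eqref{e:quad} give
\[
\scal{x-y}{Tx-Ty}\geq\sum_n\delta_n\sum_{k\geq n}\delta_k\geq0.
\]
Finally, each $u\in\ell^1$ equals $Tx$ for
$x_n=\sgn(u_n)\sum_{k\geq n}|u_k|$. Thus $T$ is a continuous monotone map of
$c_0$ onto its dual.
\end{example}

\begin{remark}
Norm continuity in Theorem~\ref{t:asplund}(iv) cannot be weakened to
norm-to-weak* continuity. Let $X$ be separable, for instance $X=\ell^1$, and
let $(x_n)_{n\geq1}$ be dense in $B_X$. If $M_0$ is $(\eps/2)$-norming, then
\[
Mx^*=\Big(1-\frac\eps2\Big)M_0x^*
+\frac\eps2\sum_{n\geq1}2^{-n}\scal{x_n}{x^*}x_n
\]
is $\eps$-norming and strictly monotone. By Corollary~\ref{c:answer}, $M^{-1}$
is a monotone bijection of $X$ onto $X^*$. It is norm-to-weak* continuous,
because it is single-valued, locally bounded and maximal monotone.
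\end{remark}

\begin{remark}
Corollary~\ref{c:answer} gives a counterexample to the question of Orihuela
and Ruiz Gal\'an in each nonreflexive space. In such a space, its estimates
cannot hold with $\eps=0$: every functional would then attain its norm,
contrary to James' theorem.
\end{remark}

\end{document}
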